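# Exact large deviations of the level count in the fractal phase of generalized Rosenzweig–Porter models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the fractal phase of the Rosenzweig–Porter (RP) model, level statistics cross over from Wigner–Dyson to Poisson at the Thouless energy $E_T$. We prove a large-deviation principle for the number of levels in a window of order $E_T$, for rotationally invariant and for Wigner perturbations, and we solve the associated variational problem. The cumulant generating function is universal, and is given by an explicit minimum over one variable. It agrees with the recent replica prediction of Delapalme *et al.* up to second order, and corrects it at third order and beyond. The correction is qualitative. The cost of depleting the window is finite, and we obtain it in closed form. Overcrowding costs $k^2\ln k$ instead of $k\ln k$. For narrow windows the skewness is negative, and the counting statistics has a first-order transition.

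## 1. Introduction

### 1.1. Context

Disordered quantum systems can have eigenstates that are neither ergodic nor localized. The RP ensemble [1], a random diagonal matrix with a weak dense perturbation, is the simplest model in which this happens over a whole phase [2]. Its fractal eigenvectors are by now under rigorous control [3–5].

The spectral signature of this phase is the crossover at the Thouless energy $E_T$. It can be probed through the number $I_N$ of eigenvalues in $[-E,E]$, with $E=yE_T$. Typical fluctuations are well understood. For a GUE perturbation, Duits and Johansson [6] proved a central limit theorem for smooth statistics on this scale. Venturelli *et al.* [7] computed the level compressibility with replicas, and conjectured its universality.

Delapalme, Cugliandolo, Hartmann, Tarzia and Venturelli [8] recently addressed the full distribution of $I_N$. For both orthogonally invariant and Wigner perturbations, their replica calculation gives the scaled cumulant generating function (CGF)

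$$
G_0(s,y)=\int dv\,\big[e^{-sf_y(v)}-1\big],\qquad f_y(v)=\frac{\arctan(v+y)-\arctan(v-y)}{\pi}. \tag{1}
$$

Their rare-event simulations match the Legendre transform of $G_0$ near its minimum, but not away from it. In particular, they could not confirm the predicted divergence of the rate function for an empty window.

### 1.2. Purpose of this work

We determine the full counting statistics rigorously. The universality put forward in [7, 8] holds, but the universal function is not (1).

The reason is the following. Equation (1) describes independent bare levels, each broadened into a Lorentzian of fixed width $E_T$. The width, however, is generated by the neighbouring bare levels. A large deviation changes their density by a finite factor, so the broadening has to be recomputed self-consistently.

We use several known ideas. Bordenave and Caputo [9] obtained a large-deviation principle, for a different model, by passing the cheapest source of randomness through a free convolution. Replica order parameters that depend on the tilt $s$ appear in the work of Metz and Pérez Castillo on sparse graphs [10]. Our resolvent estimates adapt the invariance identities of Pastur and Vasilchuk [11] and the method of characteristics of von Soosten and Warzel [3, 12].

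Section 2 defines the model and states the results. Section 3 reduces the problem to a variational one, which Section 4 solves. Section 5 compares the outcome with [8], and Section 6 concludes. Two auxiliary facts are proved in the Appendices.

## 2. The model

We consider the $N\times N$ matrix

$$
\mathbf H=\mathbf A+\sqrt\sigma\,\mathbf M,\qquad \sigma=\nu^2N^{1-\gamma},\qquad 1<\gamma<2 .
$$

The matrix $\mathbf A$ is diagonal, with i.i.d. entries. Their density $p_a$ is bounded, is Hölder continuous at $0$, and has $p_a(0)>0$. It need not be even. The matrix $\mathbf M$ is independent of $\mathbf A$, and its spectrum has variance $\kappa>0$ in the sense specified below. As in [8], we set

$$
E_T=\pi p_a(0)\kappa\sigma,\qquad n=Np_a(0)E_T\propto N^{2-\gamma}.
$$

An event is called *negligible* if, for every $L$, its probability is below $e^{-Ln}$ for large $N$. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$.

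### 2.1. Ensembles considered in this work

The matrix $\mathbf M$ is real symmetric or complex Hermitian, and belongs to one of two classes.

**(a) Invariant matrices.** Here $\mathbf M=\mathbf{OXO}^\dagger$, with $\mathbf O$ Haar orthogonal or unitary and $\mathbf X$ real, diagonal and independent of $\mathbf O$. For some constant $C$ and some $\delta_N\to0$, outside a negligible event,

$$
\|\mathbf X\|\le C,\qquad |\operatorname{tr}\mathbf X|\le\delta_N\sqrt\sigma,\qquad |\operatorname{tr}\mathbf X^2-\kappa|\le\delta_N. \tag{2}
$$

This covers the GOE, the GUE and the symmetrized Wishart matrices of [8].

**(b) Wigner matrices.** Here $m_{ij}=\sqrt{\kappa/N}\,\xi_{ij}$, with $(\xi_{ij})_{i\le j}$ independent. The off-diagonal $\xi_{ij}$ have mean $0$ and variance $1$, and $\mathbb E\,\xi_{ii}^2\le C$. For some $1\le T_N=o(\sqrt n/\ln N)$ we require

$$
\theta_N\equiv\max_{i<j}\mathbb E\big[|\xi_{ij}|^2\,1_{|\xi_{ij}|>T_N}\big]=o(\ln^{-2}N). \tag{3}
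$$

This holds for any fixed law with $\mathbb E\,|\xi|^2\ln^2(1+|\xi|)<\infty$. It also holds for Gaussian entries retained with probability $p\ge n^{-1+c}$, $c>0$, whereas [8] assumed $p$ of order one.

### 2.2. Summary of the main results

Define

$$
g(s,Y)=\frac1{2s}\int dv\,\big[1-e^{-sf_Y(v)}\big],\qquad g(0,Y)=Y,
$$

and write $g'=\partial_Yg$, $\dot g=\partial_sg$. We denote the modified Bessel functions by $\mathrm I_0,\mathrm I_1,\mathrm K_0,\mathrm K_1$. For both classes and every $y>0$, we prove the following.

**(i) Universality.** The ratio $I_N/n$ obeys a large-deviation principle (LDP) with speed $n$ and a good rate function $\Phi(k)$, which depends only on $y$. An LDP also holds for the whole spectral measure on the scale $E_T$ (Section 3.2).

**(ii) Full counting statistics.** For every real $s$,

$$
\boxed{\;G(s,y)\equiv\lim_{N\to\infty}\frac1n\ln\mathbb E\,e^{-sI_N}=-\frac s2\,\min_{Y>0}\frac{[\,y+g(s,Y)\,]^2}{Y}\;} \tag{4}
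$$

For $k>0$, $\Phi(k)$ is the smallest value of $-2s^2g'\dot g$ among the solutions $(s,Y)$ of

$$
2Yg'-g=y,\qquad 2g'(Yg'+s\dot g)=k. \tag{5}
$$

**(iii) Cumulants.** As $s\to0$,

$$
G(s,y)=G_0(s,y)+\frac{s^3}{\pi^2}\arctan(y)\ln(1+y^2)+O(s^4). \tag{6}
$$

Thus $G\ne G_0$ for every $y>0$, already for the GOE.

**(iv) Depleted window.** Let $r>0$ be the unique solution of $e^r[\mathrm K_1(r)-\mathrm K_0(r)]=\pi y$. Then

$$
\Phi(0)=\frac2\pi\,r\,e^{2r}\,\mathrm K_1(r)^2. \tag{7}
$$

**(v) Narrow and overcrowded windows.** Define $\psi$ on $(0,\infty)$ parametrically by

$$
\eta=e^{-r}\mathrm I_0(r),\qquad \psi(\eta)=2\pi r\,e^{-2r}\mathrm I_0(r)\mathrm I_1(r),\qquad r\in\mathbb R. \tag{8}
$$

Then $\Phi(2y\eta)\ge\psi(\eta)$, with equality in the limit $y\to0$. At fixed $y$,

$$
\Phi(k)\sim\frac{\pi}{4y^2}\,k^2\ln k\qquad(k\to\infty). \tag{9}
$$

**(vi) First-order transition.** For all sufficiently small $y$, $\Phi$ is not convex, and $\partial_sG$ jumps at some $s\ge\pi/2$. For $y\ge3$, $G$ is analytic in $s$ on $\mathbb R$, and $\Phi$ is its Legendre transform.

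## 3. Variational formulation

We absorb $\kappa$ into $\sigma$ and measure energies in units of $E_T$:

$$
\mathbf h=\mathbf H/E_T=\mathbf U+\mathbf B,\quad \mathbf U=\operatorname{diag}(u_j),\quad \mathbf B=\sqrt\Lambda\,\mathbf M,\quad \epsilon=\frac1{\pi n},\quad\Lambda=N\epsilon\propto\sigma^{-1}.
$$

With $\tau=\epsilon\operatorname{Tr}$, we introduce on the upper half-plane $\mathbb C^+$ the functions

$$
m_U(w)=\tau\big((\mathbf U-w)^{-1}\big),\qquad m_H(z)=\tau\big((\mathbf h-z)^{-1}\big).
$$

They belong to the space $\mathcal X$ of analytic functions on $\mathbb C^+$ with non-negative imaginary part, equipped with locally uniform convergence. We recall two standard facts. A family in $\mathcal X$ is relatively compact if its members are uniformly bounded at some point, which may vary in a compact set. Convergence in $\mathcal X$ implies vague convergence of the representing measures.

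### 3.1. Bare and dressed densities

A *profile* is a function $\rho\ge0$ on $\mathbb R$ with finite Poisson entropy

$$
\mathcal S(\rho)=\int du\,(\rho\ln\rho-\rho+1).
$$

We will often use the inequality

$$
\rho\ln\rho-\rho+1\ge\varphi\rho+1-e^\varphi, \tag{10}
$$

which is saturated by $\rho=e^\varphi$. To a profile we associate

$$
m_\rho(w)=\mathrm i+\frac1\pi\int du\,\frac{\rho(u)-1}{u-w},\qquad \operatorname{Im}m_\rho(w)=\frac{\operatorname{Im}w}\pi\int\frac{\rho\,du}{|u-w|^2}>0 .
$$

Appendix B shows that the first integral converges absolutely, and that $\{m_\rho:\mathcal S(\rho)\le C\}$ is compact. It also shows that $m_U$ obeys an LDP with speed $n$. The rate is $\mathcal S(\rho)$ at $c_0+m_\rho$ and infinite elsewhere, where $c_0$ is a real constant.

An analytic self-map of $\mathbb C^+$ other than the identity has a unique Denjoy–Wolff point. This is its interior fixed point if there is one, and otherwise its boundary fixed point with angular derivative at most $1$. By a theorem of Heins, this point depends continuously on the map under pointwise convergence [13, Theorem 1.1].

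We apply this to $w\mapsto z+m_\rho(w)$, for $z\in\mathbb C^+\cup\mathbb R$. The Denjoy–Wolff point $w_\rho(z)$ is finite, because $m_\rho(\mathrm i\omega)\to\mathrm i$ as $\omega\to\infty$. It is therefore the unique solution in $\mathbb C^+\cup\mathbb R$ of

$$
w=z+m_\rho(w),\qquad\frac1\pi\int\frac{\rho(u)\,du}{|u-w|^2}\le1. \tag{11}
$$

For $w\in\mathbb C^+$ the inequality follows from the equation. The solution is jointly continuous in $(z,m_\rho)$. It is analytic for $z\in\mathbb C^+$, where $|m_\rho'(w)|<1$.

Equation (11) is the local form of free convolution with a semicircle law [14]. The function $w_\rho(z)-z\in\mathcal X$ represents a measure with the continuous *dressed* density $\hat\rho(x)=\operatorname{Im}w_\rho(x)$. We set

$$
k[\rho]=\int_{-y}^y\hat\rho(x)\,dx .
$$

Translating $\rho$ translates $\hat\rho$ and leaves $\mathcal S$ unchanged. For $\rho=1$ we have $w_\rho(z)=z+\mathrm i$ and $k[\rho]=2y$.

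### 3.2. Reduction to the diagonal disorder

The probabilistic input is the following estimate. For every $L$ there is $\omega_0$ such that, for all $\omega\ge\omega_0$, all $\delta>0$ and large $N$,

$$
|m_U(\mathrm i\omega)|\le\frac\omega4\quad\text{and}\quad\big|m_H\big(\mathrm i\omega-m_U(\mathrm i\omega)\big)-m_U(\mathrm i\omega)\big|\le\delta \tag{12}
$$

hold with probability at least $1-e^{-Ln}$.

We first deduce result (i) from it. The conditions (12) define a compact subset of $\mathcal X^2$, so the pair $(m_U,m_H)$ is exponentially tight. Every subsequence then has a further subsequence obeying an LDP with some good rate function $J$ [15, Lemma 4.1.23].

Suppose that $J(m_1,m_2)<L$. By Appendix B, $m_1=c_0+m_\rho$ for a profile $\rho$. The LDP lower bound, applied to the open complement of (12), shows that $m_2(\mathrm i\omega-m_1(\mathrm i\omega))=m_1(\mathrm i\omega)$ for all $\omega\ge\omega_0$. By the identity theorem, $m_2(z)=w_\rho(z+c_0)-z$ on all of $\mathbb C^+$.

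Thus $m_2$ is determined by $m_1$, and projecting on the first component gives $J=\mathcal S(\rho)$. This does not depend on the subsequence, so the LDP holds for the full sequence.

The shift $c_0$ drops out by translation invariance. Hence $n^{-1}\sum_j\delta_{\lambda_j/E_T}$, where $\lambda_j$ are the eigenvalues of $\mathbf H$, obeys an LDP in the vague topology. Its rate at a measure $\mu$ is $\min\{\mathcal S(\rho):\hat\rho\,dx=\mu\}$.

The mass of $[-y,y]$ is continuous at measures without atoms. The contraction principle and Varadhan's lemma [15, Theorems 4.2.1 and 4.3.1] then give

$$
\Phi(k)=\min_{\rho:\,k[\rho]=k}\mathcal S(\rho),\qquad G(s,y)=-\min_\rho\big\{s\,k[\rho]+\mathcal S(\rho)\big\}. \tag{13}
$$

The moment condition needed for $s<0$ is Eq. (A.1). It also makes $\Phi$ superlinear, so that the second minimum is attained.

We now prepare the proof of (12). Call a Hermitian matrix of size at most $N$ *regular* if it has at most $C_0nt$ eigenvalues in $[-t,t]$ for every $t\ge1$. Summing over dyadic shells shows that its resolvent $\mathbf R$ at $z$ satisfies

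$$
\begin{aligned}
\tau(\mathbf{RR}^\dagger)&\le C/\omega&&\text{if }\omega\ge1,\ |z-\mathrm i\omega|\le\omega/4,\\
\tau(|\mathbf R|)&=O(\ln N)&&\text{if }\operatorname{Im}z\ge1,\ |z|=O(\ln N),
\end{aligned} \tag{14}
$$

where $C$ depends only on $C_0$.

Let $\mathcal E$ be the event that $|m_U(\mathrm i)|\le C_0$ and that $\mathbf U$ and all upper-left $j\times j$ blocks $\mathbf h_j$ of $\mathbf h$ are regular. By Appendices A and B, we can choose $C_0$ so that $\mathbb P(\mathcal E^c)\le e^{-(L+2)n}$. On $\mathcal E$, the first line of (14) bounds $|m_U'(\mathrm i\omega)|$. Hence $|m_U(\mathrm i\omega)|\le C_0+C\ln\omega\le\omega/4$ for all $\omega\ge\omega_0$, if $\omega_0\ge4$ is large enough.

We condition on $\mathbf U$ and, in class (a), on an $\mathbf X$ obeying (2). By Markov's inequality we may assume that the conditional probability of $\mathcal E^c$ is at most $e^{-n}$, at the cost of an event of probability $e^{-(L+1)n}$. Set

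$$
m=m_U(\mathrm i\omega),\quad z=\mathrm i\omega-m,\quad\mathbf D=(\mathbf U-\mathrm i\omega)^{-1},\quad\mathbf R=(\mathbf h-z)^{-1}.
$$

It remains to prove that $\mathcal E\cap\{|\tau(\mathbf R)-m|>\delta\}$ is negligible. All estimates below are uniform in the conditioning.

### 3.3. Invariant matrices

We may take $\mathbf O$ in $SO(N)$ or $SU(N)$. In the Hilbert–Schmidt (HS) metric, these groups satisfy a Poincaré inequality with constant $C/N$. Moreover, the points farther than $t$ from a set of measure at least $1/2$ have measure at most $2e^{-cNt^2}$ [16, Chapter 5]. All quantities below are bounded by a power of $N$, so $\mathcal E^c$ can be ignored in expectations.

Let $\mathbf Q$ be deterministic with $\|\mathbf Q\|\le1$, and let $l\in\{1,2\}$. Under an infinitesimal rotation $\delta\mathbf M=[\mathbf W,\mathbf M]$, the matrix $\mathbf M^l\mathbf{RQ}$ varies by

$$
\mathbf{WM}^l\mathbf{RQ}-\mathbf M^l\mathbf{WRQ}-\sqrt\Lambda\,\mathbf M^l\mathbf{RWMRQ}+\sqrt\Lambda\,\mathbf M^l\mathbf{RMWRQ},
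$$

and this variation has zero mean. In the unitary case, complex linearity allows us to take for $\mathbf W$ the matrix unit $\mathbf e_{ab}$. Taking the $(a,b)$ entry and summing over $a,b$ turns each term $\mathbf{CWC}'$ into $\operatorname{Tr}\mathbf C\operatorname{Tr}\mathbf C'$.

In the orthogonal case we take $\mathbf W=\mathbf e_{ab}-\mathbf e_{ba}$, which adds $-\operatorname{Tr}\mathbf C^T\mathbf C'$ to each term. The first two additions cancel, and the last two are $O(\sqrt\Lambda\,\|\mathbf R\|_{\rm HS}^2)$. Multiplying by $\epsilon/N$, we find in both cases

$$
\begin{aligned}
\mathbb E\,\tau(\mathbf M^l\mathbf{RQ})={}&\operatorname{tr}\mathbf X^l\;\mathbb E\,\tau(\mathbf{RQ})+O(\sqrt\Lambda/N)\\
&+\Lambda^{-1/2}\,\mathbb E\big[\tau(\mathbf M^l\mathbf R)\,\tau(\mathbf{MRQ})-\tau(\mathbf M^{l+1}\mathbf R)\,\tau(\mathbf{RQ})\big].
\end{aligned} \tag{15}
$$

Write $\bar m=\mathbb E\,\tau(\mathbf R)$. For $\mathbf Q=1$, the square bracket is $O(\ln^2N)$ by (14). Therefore

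$$
\mathbb E\,\tau(\mathbf{MR})=o(1),\qquad\mathbb E\,\tau(\mathbf M^2\mathbf R)=\bar m\operatorname{tr}\mathbf X^2+o(1).
$$

For $l=0,1,2$, the gradient of $\tau(\mathbf M^l\mathbf R)$ with respect to $\mathbf O$ is at most $C\epsilon\sqrt\Lambda\,\|\mathbf R\|_{\rm HS}$. On $\mathcal E$ this is $O(\epsilon\sqrt N)$, so these three traces have variance $O(\epsilon^2)$.

Next take $l=1$ and $\mathbf Q=\mathbf D$ in (15), and multiply by $\sqrt\Lambda$. By (14) and Cauchy–Schwarz, $\tau(\mathbf{RD})$ and $\tau(\mathbf{MRD})$ are bounded by $C/\omega$. By (2), $\sqrt\Lambda\operatorname{tr}\mathbf X\to0$. We obtain

$$
\mathbb E\,\tau(\mathbf{BRD})=-\bar m\operatorname{tr}\mathbf X^2\;\mathbb E\,\tau(\mathbf{RD})+o(1).
$$

The resolvent identity $\mathbf D-\mathbf R=\mathbf D(\mathbf B+m)\mathbf R$ then yields

$$
m-\bar m=(m-\bar m\operatorname{tr}\mathbf X^2)\,\mathbb E\,\tau(\mathbf{RD})+o(1).
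$$

For $\omega_0$ large, $|\mathbb E\,\tau(\mathbf{RD})|\le1/2$. Since $\operatorname{tr}\mathbf X^2\to1$ and $m$ is bounded, it follows that $\bar m-m\to0$.

Consequently, the rotations for which $\mathbf h$ is regular and $|\tau(\mathbf R)-m|\le\delta/2$ form a set of measure at least $1/2$. For $\mathbf O$ in this set and any $\mathbf O'$,

$$
|\tau(\mathbf R')-\tau(\mathbf R)|\le\epsilon\,\|\mathbf R\|_{\rm HS}\|\mathbf B'-\mathbf B\|_{\rm HS}\le C\epsilon\sqrt N\,\|\mathbf O'-\mathbf O\|_{\rm HS}.
$$

Thus $|\tau(\mathbf R)-m|>\delta$ has probability at most $2e^{-c\delta^2n^2}$, which is negligible. This proves (12) for class (a).

### 3.4. Wigner matrices

Here we add one row and column at a time. The spectral parameter is moved at each step so as to compensate the growth of the self-energy. With $d_j=(u_j-\mathrm i\omega)^{-1}$, define

$$
\mu_j=\epsilon\sum_{i\le j}d_i,\quad z_j=\mathrm i\omega-\mu_j,\quad\mathbf R_j=(\mathbf h_j-z_j)^{-1},\quad e_j=\tau(\mathbf R_j)-\mu_j .
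$$

Then $e_0=0$ and $e_N=\tau(\mathbf R)-m$. From $|m|\le\omega/4$, $\omega\ge4$ and (14),

$$
\operatorname{Im}z_j\ge\tfrac34\omega,\qquad|d_j|\le\tfrac14,\qquad\epsilon\sum_j|d_j|^2\le\tfrac14,\qquad\epsilon\sum_j|d_j|=O(\ln N).
$$

In particular $|z_j|=O(\ln N)$.

Let $j_*$ be the first $j$ for which $|e_j|>1$ or $\mathbf h_j$ is not regular, with $j_*=N$ if there is none. Consider a step $j\le j_*$. Let $\mathbf b$ be the new column of $\mathbf B$ above the diagonal, and put

$$
\tilde{\mathbf R}=(\mathbf h_{j-1}-z_j)^{-1}=\mathbf R_{j-1}-\epsilon d_j\tilde{\mathbf R}\mathbf R_{j-1}.
$$

We have $\tau(\mathbf R_{j-1}\mathbf R_{j-1}^\dagger)=\operatorname{Im}(\mu_{j-1}+e_{j-1})/\operatorname{Im}z_{j-1}\le1$, and hence $\tau(\tilde{\mathbf R}\tilde{\mathbf R}^\dagger)\le2$ for large $N$. The Schur complement formula gives $e_j-e_{j-1}=\epsilon(\Gamma_j-\Gamma_j^0)$, where

$$
\Gamma_j=\frac{1+\mathbf b^\dagger\tilde{\mathbf R}^2\mathbf b}{u_j+B_{jj}-z_j-\mathbf b^\dagger\tilde{\mathbf R}\mathbf b},\qquad\Gamma_j^0=d_j\big[1+\tau(\tilde{\mathbf R}\mathbf R_{j-1})\big].
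$$

The denominator has imaginary part $-(1+\|\tilde{\mathbf R}\mathbf b\|^2)\operatorname{Im}z_j$, so $|\Gamma_j|\le1$. Also $|\Gamma_j^0|\le C|d_j|$.

We collect the noise of step $j$ into

$$
\chi_j=\epsilon+|B_{jj}|+\sum_{l=1,2}\big|\mathbf b^\dagger\tilde{\mathbf R}^l\mathbf b-\tau(\tilde{\mathbf R}^l)\big|.
$$

The numerator of $\Gamma_j$ equals $\Gamma_j^0/d_j+O(\chi_j)$, and its denominator equals $1/d_j-e_{j-1}+O(\chi_j)$. Multiplying out and using $|\Gamma_j|\le1$, we get

$$
(1-d_je_{j-1})(\Gamma_j-\Gamma_j^0)=d_je_{j-1}\Gamma_j^0+O(|d_j|\chi_j).
$$

Since $|d_je_{j-1}|\le1/4$ and $\Gamma_j-\Gamma_j^0$ is bounded, this implies

$$
|e_j-e_{j-1}|\le C\epsilon|d_j|^2|e_{j-1}|+C\epsilon\min(1,|d_j|\chi_j).
$$

The discrete Grönwall inequality then gives

$$
\max_{j\le j_*}|e_j|\le C\epsilon Z,\qquad Z=\sum_{j\le j_*}\min(1,|d_j|\chi_j). \tag{16}
$$

It remains to bound $Z$. The vector $\mathbf b$ is independent of $\mathbf h_{j-1}$, and its entries are $\sqrt\epsilon\,\xi_{ij}$. We split each centred quadratic form in $\chi_j$ into three centred parts:

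- The off-diagonal terms have $L^2$ norm $O(\epsilon\|\tilde{\mathbf R}\|_{\rm HS})=O(\sqrt\epsilon)$.
- The diagonal terms with $|\xi_{ij}|\le T_N$ have $L^2$ norm $O(T_N\sqrt\epsilon)$.
- The remaining diagonal terms have $L^1$ norm at most $2\theta_N\tau(|\tilde{\mathbf R}|)$. This is $O(\theta_N\ln N)$, because $\mathbf h_{j-1}$ is regular.

By (3), $\mathbb E[\chi_j\,|\,\mathbf h_{j-1}]=o(1/\ln N)$ on $\{j\le j_*\}$. The terms of $Z$ thus lie in $[0,1]$, and their conditional means have deterministic bounds that sum to $o(n)$. For every $t>0$ we conclude that

$$
\mathbb E\,e^{tZ}\le\exp[(e^t-1)\,o(n)].
$$

Hence $\{Z>\delta'n\}$ is negligible for every $\delta'>0$. Outside this event, with $\delta'$ small, (16) is below $\min(\delta,1)$. On $\mathcal E$ this forces $j_*=N$ and $|e_N|\le\delta$. This proves (12) for class (b), and completes the proof of (i).

## 4. Full counting statistics

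We now solve the variational problems (13).

### 4.1. Response of the level count

Write $w_\pm=w_\rho(\pm y)$ and, with arguments in $[0,\pi]$,

$$
F_\rho(u)=\frac{\arg(w_--u)-\arg(w_+-u)}\pi .
$$

Let $\varphi$ be bounded with compact support, with $\rho+\varphi\ge0$, and let $w=w_{\rho+t\varphi}(z)$ for $z\in\mathbb C^+$. Differentiating (11) gives

$$
\partial_tw=\frac{\partial_zw}\pi\int\frac{\varphi(u)\,du}{u-w}.
$$

We integrate over $t\in[0,1]$ and over $z\in[-y,y]+\mathrm i\varepsilon$, take imaginary parts, and let $\varepsilon\to0$. By dominated convergence,

$$
k[\rho+\varphi]-k[\rho]=\int_0^1dt\int du\,\varphi\,F_{\rho+t\varphi}. \tag{17}
$$

Since $w_\pm$ depend continuously on the profile, $k$ is continuously differentiable along finite-dimensional families of such perturbations, with gradient $F_\rho$.

Suppose now that the two points have equal height, $w_\pm=c\pm b+\mathrm i\eta$ with $\eta\ge0$. Subtracting their equations (11) gives

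$$
y=b\left[1-\frac1\pi\int\frac{\rho\,du}{(u-w_+)(u-w_-)}\right]. \tag{18}
$$

The second term in the bracket has modulus at most $1$, by Cauchy–Schwarz and (11). Hence $b>0$. If $\eta>0$, then $F_\rho(u)=f_{b/\eta}((u-c)/\eta)$. If $\eta=0$, then $F_\rho$ is the indicator of $|u-c|<b$. In both cases $\int F_\rho\,du=2b$.

Finally, $k[\rho]$ is the limit of $\operatorname{Im}\int m_\rho(w)\,dz$ over the same segment. Substituting $dz=dw-dm_\rho$ gives

$$
k[\rho]=\operatorname{Im}\int_{w_-}^{w_+}m_\rho\,dw-\tfrac12\operatorname{Im}\big[m_\rho^2\big]_{w_-}^{w_+}=\int\rho F_\rho\,du-2\eta(b-y). \tag{19}
$$

### 4.2. Calculation of the scaled CGF

Let $\rho$ be a minimizer in (13), either at fixed $k>0$ with $k\ne2y$, or at fixed $s\ne0$. We identify it in three steps.

*The heights are equal.* Mixing $\rho$ with the constant profile $1$ lowers $\mathcal S$, by convexity, and takes $k[\rho]$ continuously to $2y$. Hence $\Phi$ increases strictly as $k$ moves away from $2y$. It is finite for all $k\ge0$, by the profiles constructed in Sections 4.4 and 4.5.

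If $\hat\rho(y)\ne\hat\rho(-y)$, small translations of $\rho$ would move $k[\rho]$ in either direction at no cost. This contradicts minimality in both problems. Thus $w_\pm=c\pm b+\mathrm i\eta$.

*The profile is an exponential tilt.* The product $\rho F_\rho\ge0$ is not identically zero in the problem at fixed $k$. This is clear for $\eta>0$, and follows from (19) and $k>0$ for $\eta=0$. The constraint is therefore non-degenerate, and has a Lagrange multiplier $s$.

In both problems, we vary $\rho$ on sets where it is bounded away from $0$ and $\infty$. By (17), $\ln\rho=-sF_\rho$ almost everywhere on $\{\rho>0\}$.

The set $\{\rho=0\}$ has measure zero. Otherwise, raising $\rho$ to $t$ on part of it would lower $\mathcal S$ by an amount of order $t\ln(1/t)$. The count would change by $O(t)$, and could be restored at cost $O(t)$.

So $\rho=e^{-sF_\rho}$, which is bounded below by a positive constant. The inequality in (11) then rules out $\eta=0$.

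*The profile is centred.* Since $\rho$ is symmetric about $c$, the real parts of $m_\rho(w_\pm)$ are opposite. Adding the two equations (11) gives $c=0$. With $Y=b/\eta$, we have shown that

$$
\rho(u)=\exp[-sf_Y(u/\eta)],\qquad w_\pm=\eta(\pm Y+\mathrm i). \tag{20}
$$

It remains to impose (11) on this family. By the symmetry of $f_Y$,

$$
g'=\frac1\pi\int\frac{e^{-sf_Y(v)}\,dv}{1+(v-Y)^2}=\operatorname{Im}m_\rho(w_+). \tag{21}
$$

For the real part, we differentiate $\eta\,g(s,b/\eta)=(2s)^{-1}\int(1-\rho)\,du$ with respect to $\eta$ at fixed $b$. Using $\pi\,\partial_\eta f_{b/\eta}(u/\eta)=\operatorname{Re}[(u-w_+)^{-1}-(u-w_-)^{-1}]$, we get $g-Yg'=\operatorname{Re}m_\rho(w_+)$. The equation $w_+=y+m_\rho(w_+)$ is therefore equivalent to

$$
\eta=g',\qquad 2Yg'-g=y. \tag{22}
$$

Conversely, by uniqueness in (11), every solution of (22) defines a profile for which $w_\rho(\pm y)$ is given by (20). For this profile $\int\rho F_\rho\,du=2\eta\,\partial_s(sg)$, and (19) gives

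$$
k[\rho]=2g'(Yg'+s\dot g),\qquad\mathcal S(\rho)=-2s^2g'\dot g,\qquad sk[\rho]+\mathcal S(\rho)=\frac{s(y+g)^2}{2Y}.
$$

This proves the description (5) of $\Phi$. The case $k=2y$ corresponds to $(s,Y)=(0,y)$.

The solutions $Y$ of (22) are exactly the critical points of $(y+g)^2/Y$. Hence $-G$ is the smallest critical value of $s(y+g)^2/2Y$. The function $(y+g)^2/Y$ diverges at $0$ and at $\infty$, since $g\ge e^{-|s|}Y$. This proves (4) for $s>0$.

For $s<0$, we shift $v\to v+Y$ in (21), differentiate, and shift back:

$$
g''=-\frac{2s}{\pi^2}\int\frac{e^{-sf_Y(v)}\,dv}{[1+(v-Y)^2][1+(v+Y)^2]}. \tag{23}
$$

This is positive for $s<0$, so $(2Yg'-g)'=g'+2Yg''>0$. The critical point is then unique, and is the minimum in (4). This completes the proof of (ii).

For $s>0$ we record a bound. We apply $1/PQ=(1/P+1/Q)/(P+Q)$ to the denominator of (23), where $P+Q\ge2(1+Y^2)$. This gives

$$
(2Yg'-g)'\ge g'\left[1-\frac{4sY}{\pi(1+Y^2)}\right]. \tag{24}
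$$

So for all $s<\pi/2$ the critical point is unique and non-degenerate, and $G$ is analytic by the implicit function theorem.

### 4.3. Level compressibility and third cumulant

Let $V_j(Y)=\int f_Y^j\,dv$, so that $g=Y-sV_2/4+s^2V_3/12+O(s^3)$. Because the convolution of two Lorentzians is a Lorentzian,

$$
V_2'(Y)=\frac4\pi\int\frac{f_Y(v)\,dv}{1+(v-Y)^2}=\frac4\pi\arctan Y,\qquad V_2-YV_2'=-\frac2\pi\ln(1+Y^2).
$$

The minimizer in (4) is $Y=y+\Delta$ with $\Delta=O(s)$. With all $V_j$ evaluated at $y$,

$$
\frac{(y+g)^2}{2Y}=2y-\frac s2V_2+\frac{s^2}6V_3+\frac{s^2V_2^2}{32y}+\frac{\Delta^2}{2y}-\frac{s\Delta}4\Big(2V_2'-\frac{V_2}y\Big)+O(s^3).
$$

Minimizing over $\Delta$, we find

$$
G=-2ys+\frac{s^2}2V_2-\frac{s^3}6\Big[V_3+\frac34V_2'(V_2-yV_2')\Big]+O(s^4),
$$

which is (6).

As in [8], we define the scaled cumulants through the Taylor coefficients of $G$. The level compressibility $V_2/2y=[2y\arctan y-\ln(1+y^2)]/\pi y$ is that of [7, 8]. The third scaled cumulant is

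$$
V_3(y)-\frac6{\pi^2}\arctan(y)\ln(1+y^2).
$$

For small $y$ we have $f_y(v)\simeq2y/\pi(1+v^2)$, hence $V_3\simeq3y^3/\pi^2$. The third cumulant then behaves as $-3y^3/\pi^2$, while (1) gives $+3y^3/\pi^2$.

### 4.4. Depleted window

If $k[\rho]=0$, then $\hat\rho(\pm y)=0$, so $\eta=0$. We take $c$ as the origin. By (19), $\rho$ vanishes on $(-b,b)$. By (18),

$$
\frac1\pi\int\frac{\rho\,du}{u^2-b^2}=1-\frac yb,
$$

so that $b>y$. We apply (10) on $|u|>b$ with $\varphi=-2rb^2/(u^2-b^2)$, $r>0$. The substitution $u=b\coth(t/2)$ shows that the $r$-derivative of $\int_{|u|>b}(1-e^\varphi)\,du$ is $2be^r\mathrm K_0(r)$. Since $[re^r(\mathrm K_0+\mathrm K_1)]'=e^r\mathrm K_0$, we obtain

$$
\mathcal S(\rho)\ge2br\,e^r[\mathrm K_0(r)+\mathrm K_1(r)]-2\pi rb(b-y). \tag{25}
$$

This includes the contribution $2b$ of the interval $(-b,b)$.

The representation $e^r\mathrm K_j(r)=\int_0^\infty e^{-r(\cosh t-1)}\cosh(jt)\,dt$ shows that both $e^r\mathrm K_0$ and $e^r(\mathrm K_1-\mathrm K_0)$ decrease from $\infty$ to $0$. The best $r$ in (25) solves $e^r\mathrm K_0=\pi(b-y)$, and decreases with $b$. The resulting bound has $b$-derivative $2r[e^r(\mathrm K_1-\mathrm K_0)-\pi y]$, which changes sign once, from negative to positive. At the minimum,

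$$
e^r\mathrm K_0(r)=\pi(b-y),\qquad e^r\mathrm K_1(r)=\pi b,
$$

and the bound equals (7).

The bound is attained. With these $r$ and $b$, the profile $\rho=e^\varphi1_{|u|>b}$ saturates (10), and the same substitution gives

$$
m_\rho(\pm b)=\pm\frac{e^r\mathrm K_0}\pi=\pm(b-y),\qquad\frac1\pi\int\frac{\rho\,du}{(u\mp b)^2}=\frac{e^r\mathrm K_1}{\pi b}=1 .
$$

Thus $w_\pm=\pm b$ by (11), and $k[\rho]=0$ by (19). This proves (iv).

The Bessel asymptotics give $\Phi(0)=2y+(2/\pi)\ln y+O(1)$ for large $y$, whose leading term is the Poisson value. For $y\to0$ they give $\Phi(0)\to1$. Depleting even a small fraction of a mini-band thus requires rearranging the bare levels over the whole scale $E_T$.

### 4.5. Narrow and overcrowded windows

Let $k[\rho]=2y\eta$ with $\eta>0$. By continuity, $\hat\rho(x)=\eta$ at some point $x$ of the window. At $w=w_\rho(x)$, the imaginary part of (11) reads $\int\rho\,|u-w|^{-2}du=\pi$. We apply (10) with $\varphi=-2r\eta^2/|u-w|^2$, and use

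$$
\int dv\,\big[1-e^{-2r/(1+v^2)}\big]=2\pi re^{-r}[\mathrm I_0(r)+\mathrm I_1(r)].
$$

This identity holds because both sides vanish at $r=0$ and have derivative $2\pi e^{-r}\mathrm I_0(r)$. We find

$$
\mathcal S(\rho)\ge2\pi r\eta\,e^{-r}(\mathrm I_0+\mathrm I_1)-2\pi r\eta^2 .
$$

The choice of $r$ in (8) turns this into $\Phi(2y\eta)\ge\psi(\eta)$.

The profile $\rho_\eta=\exp[-2r\eta^2/(u^2+\eta^2)]$ has $w(0)=\mathrm i\eta$ and entropy $\psi(\eta)$. As $y\to0$, we have $k[\rho_{\eta'}]/2y\to\eta'$ for every $\eta'$. By the intermediate value theorem, $k[\rho_{\eta'}]=2y\eta$ for some $\eta'$ tending to $\eta$. Hence $\Phi(2y\eta)\to\psi(\eta)$.

The limits $r\to\pm\infty$ in (8) give

$$
\psi(\eta)=1-\tfrac\pi2\eta^2+O(\eta^4)\quad(\eta\to0),\qquad\psi(\eta)\sim\pi\eta^2\ln\eta\quad(\eta\to\infty). \tag{26}
$$

The second relation is the lower bound in (9).

For the upper bound, take $\rho=1+(\pi\eta/2\alpha)1_{|u|<\alpha\eta}$ with $\alpha>0$ fixed. Its entropy is asymptotic to $\pi\eta^2\ln\eta$. Let $\eta\to\infty$ and then $\alpha\to0$. Uniformly for $|x|\le y$, the rescaled map $w\mapsto[x+m_\rho(\eta w)]/\eta$ tends to $w\mapsto-1/w$, whose fixed point is $\mathrm i$. Hence $k[\rho]/2y\eta\to1$ in this double limit. Since $\Phi$ is increasing for $k>2y$, this proves (9), and with it (v).

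### 4.6. First-order transition

By (26) we can fix $\eta\in(0,1)$ with $\psi(\eta)>1-\eta$. Since $\Phi(0)\to1$ and $\Phi(2y)=0$, for all small $y$ we have

$$
\Phi(2y\eta)\ge\psi(\eta)>(1-\eta)\,\Phi(0)+\eta\,\Phi(2y).
$$

So $\Phi$ is not convex. If $G$ were differentiable on $\mathbb R$, the Gärtner–Ellis theorem [15, Theorem 2.3.6] would make $\Phi$ convex. The convex function $G$ therefore has a kink, which lies at $s\ge\pi/2$ by Section 4.2.

Now let $y\ge3$ and $s>0$. By (23), $g$ is concave in $Y$, and it vanishes at $Y=0$. Hence $2Yg'-g\le g$. For $|v|>Y$ we have $f_Y(v)\le2Y/\pi(|v|-Y)^2$, so that

$$
g\le\frac1s\Big[Y+\int_0^\infty\big(1-e^{-2sY/\pi t^2}\big)dt\Big]=\frac Ys+\sqrt{\frac{2Y}s}.
$$

For $Y\le4s/\pi$ this is at most $4/\pi+\sqrt{8/\pi}<3$. All solutions of (22) thus have $Y>4s/\pi$, where the right-hand side of (24) is positive. The solution is unique and non-degenerate, so $G$ is analytic. The Gärtner–Ellis theorem then identifies $\Phi$ with its Legendre transform, which proves (vi).

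## 5. Comparison with Ref. [8]

The difference between (4) and (1) can be traced to one step in Section 4.1 of [8]. In the notation of that work, set $E_Tw_+=E-\mathrm i\sigma\kappa q_1/2$. After the Gaussian integration and the replica limit, their saddle-point equation reads, for even $p_a$,

$$
q_1=\frac{2\mathrm i}{\mathcal Z_\varphi}\int da\,\frac{p_a(a)\,e^{-sF(a/E_T)}}{a-E_Tw_+},\qquad\mathcal Z_\varphi=1+O(\sigma),
$$

with $F$ built from $w_\pm$ as in Section 4.1 above.

In [8] this equation is solved by setting $\sigma=0$ inside the integral, which replaces the exponential by $1$. The exponential indeed differs from $1$ only for $|a|\lesssim E_T$. However, the denominator is of order $E_T$ there, so this region contributes at order one. If it is kept, the equation becomes $w_+=y+m_\rho(w_+)$, which is (22). Dropping it fixes $(\eta,Y)=(1,y)$ for all $s$, and leads to (1). The self-consistency equation of [7] is likewise independent of $s$.

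The simulations of [8] were performed at $y=3$. For this value, the small-$r$ series of the Bessel functions in (7) give $r\approx0.088$ and $\Phi(0)\approx8.4$. The fit reported in [8] for the shifted rate at $k=0$, $5.6+0.26\ln N$, is about $7.6$ at their largest size, $N=2000$. This is compatible with a finite limit approached from below. It is not a sharp test, since $n$ is only about $6$ at that size.

## 6. Conclusions

On the scale of the Thouless energy, the large deviations of generalized RP models at speed $n$ are produced by the diagonal disorder alone, and are transmitted to the spectrum by the nonlinear equation (11). This proves that the full counting statistics is universal, and gives its exact form (4). Linearizing (11) reproduces the earlier prediction (1). The linearization gives the correct mean and variance, but not the third cumulant, the tails, or the transition for narrow windows.

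Some questions remain open. Our hypotheses (2) and (3) are somewhat stronger than the finite variance assumed in the formal calculation of [8]. Equation (7) is the exact rate for $I_N\le\delta n$ as $\delta\to0$. For the strictly empty window, $I_N=0$, it gives an upper bound on the probability, and a matching lower bound would require excluding isolated outliers. We have also not located the largest $y$ at which the transition survives, beyond the bound $y\le3$. Finally, the variance is blind to the nonlinearity of (11). The third cumulant may therefore distinguish models, such as the Lévy–RP model [17], that share the same level compressibility.

## Appendix A. An a priori bound on level counts

We use the generalized Minami estimate of Combes, Germinet and Klein [18], and recall its short proof. Each $u_i$ has density at most $\bar p\,n/N$, with $\bar p=\|p_a\|_\infty/p_a(0)$. Fix $\mathbf B$, which may be zero, and a principal submatrix of $\mathbf U+\mathbf B$. Let $\mathbf P$ be its spectral projector on an interval of length $\ell$, and $\mathcal N=\operatorname{Tr}\mathbf P$.

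Let $\mathcal N_i$ be the corresponding count after deleting row and column $i$. It does not depend on $u_i$, and $\mathcal N-1\le\mathcal N_i$ by interlacing. The falling factorials therefore obey

$$
(\mathcal N)_l\le\sum_iP_{ii}\,(\mathcal N_i)_{l-1}.
$$

By the Schur formula, the imaginary part of the $(i,i)$ entry of the resolvent is a Lorentzian in $u_i$ of integral $\pi$. Hence $\int P_{ii}\,du_i\le\ell$. Induction on $l$ gives $\mathbb E(\mathcal N)_l\le(\bar pn\ell)^l$, and so

$$
\mathbb E\,e^{t\mathcal N}\le\exp[\bar p\,n\ell\,(e^t-1)],\qquad t\ge0. \tag{A.1}
$$

Take $t=1$. The probability of finding more than $C_0n2^{j-1}$ eigenvalues in $[-2^j,2^j]$ is at most $\exp[-n2^j(C_0/2-4\bar p)]$. We sum over $j\ge0$ and over the matrices $\mathbf U,\mathbf h_1,\dots,\mathbf h_N$. Since $\ln N=o(n)$, they are all regular with probability at least $1-e^{-Ln}$, for any given $L$, once $C_0$ is large.

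## Appendix B. Large deviations for independent energy levels

Inequality (10) with $\varphi=\pm\sqrt R/|u|$ gives, for $R\ge1$,

$$
\int_{|u|>R}\frac{|\rho-1|}{|u|}\,du\le\frac{\mathcal S(\rho)+C}{\sqrt R}.
$$

On bounded intervals, profiles of bounded entropy are uniformly integrable, and $\mathcal S$ is weakly lower semicontinuous. It follows that $m_\rho$ is well defined, and that $\{m_\rho:\mathcal S(\rho)\le C\}$ is compact.

By Hölder continuity of $p_a$ at $0$,

$$
\mathbb E\,m_U(w)=\frac1{\pi p_a(0)}\int\frac{p_a(a)\,da}{a-E_Tw}\longrightarrow\mathrm i+c_0,\qquad c_0=\frac1{\pi p_a(0)}\,\mathrm{P.V.}\!\int\frac{p_a(a)}a\,da .
$$

Take a finite sum $\varphi(u)=\operatorname{Re}\sum_l\alpha_l/(u-w_l)$, with $\alpha_l\in\mathbb C$ and $w_l\in\mathbb C^+$. Since $e^\varphi-1-\varphi$ is integrable, independence and dominated convergence give

$$
\frac1n\ln\mathbb E\,e^{\sum_j\varphi(u_j)}\longrightarrow\pi\operatorname{Re}\sum_l\alpha_l(\mathrm i+c_0)+\int(e^\varphi-1-\varphi)\,du. \tag{B.1}
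$$

The limit is finite and smooth in the $\alpha_l$. By the Gärtner–Ellis theorem, the vector $(m_U(w_l))_l$ obeys an LDP whose good rate function is the Legendre transform of (B.1). In particular, $m_U(\mathrm i)$ is exponentially tight.

Consider the function $(x_l)\mapsto\min\{\mathcal S(\rho):c_0+m_\rho(w_l)=x_l\text{ for all }l\}$. It is convex with compact level sets, and by (10) its Legendre transform is (B.1). It therefore equals that rate function.

On $\mathcal X$, convergence on a countable dense set of points is equivalent to locally uniform convergence. The Dawson–Gärtner theorem [15, Theorem 4.6.1] and the compactness above then give the LDP for $m_U$ stated in Section 3.1.
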